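\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[1]{\langle #1\rangle}

\title{Quantum Fourier transforms over compact Lie groups of growing rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give quantum circuits which decompose any unitary representation of a compact connected Lie group $G$, and whose size is polynomial both in $\dim G$ and in the number of digits of the weights. We use them to compute the Fourier transform over $G$ at the same cost: in an encoded form for every $G$, and in a Gelfand--Tsetlin basis for $\SO(n)$ and $\Spin(n)$.
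\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

In this paper, we construct quantum circuits for the representations of a compact connected Lie group $G$ when the rank of $G$ is part of the input and the weights are written in binary.

Jordan \cite{Jor} implemented the irreducible representations of $\mathrm U(n)$, $\SU(n)$ and $\SO(n)$ with a number of gates polynomial in $n$ and in the highest weight. In \cite[section 7.7]{Jor}, he asked for circuits which are polynomial in the number of \emph{digits} of the highest weight. He also asked whether the symplectic groups can be treated at all. For $\SU(2)$, the first question goes back to Zalka \cite{Zal}.

Iyer, Jain, Jordan and Somma \cite{IJJS} answered it for the symmetric powers of $\CC^n$. Fourier transforms of polylogarithmic size have since been given for $\SU(2)$ \cite{SU2} and for the unitary groups \cite{Uni}. Moreover, \cite[theorem 8.1]{Uni} gives such a transform for each compact Lie group. In that statement the group is fixed, so it leaves open the orthogonal and symplectic groups of growing rank.

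We treat all groups at once. Let $M$ be a bound on the weights and $\eps$ the error. Our results are the following (see theorems~\ref{thm:cool}, \ref{thm:qft} and \ref{thm:spin}):

\vspace{0.3cm}
\emph{With $\poly(\dim G,\log M,\log\frac1\eps)$ gates, one can:
\begin{enumerate}
\item split any representation of $G$, given as a black box, into highest weight, irreducible factor and multiplicity space;
\item compute the Fourier transform over $G$ and apply its irreducible representations, each of these being stored in an explicit subspace of a register;
\item for $G=\SO(n)$ or $\Spin(n)$, do the same as in (2) in a Gelfand--Tsetlin basis.
\end{enumerate}}
\vspace{0.3cm}

The third statement answers Jordan's first question for $\SO(n)$. The second one answers his question on $\Sp(n)$, even for binary weights, with one reservation. We can recognize the subspace which stores a representation, but we do not label a basis of it by bit strings. For a fixed group, \cite{Uni} does give a basis.

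The main idea is to cool a vector down to a highest weight vector. We propose a rotation in a random root subgroup, by an angle of random order of magnitude, and we keep it only if the weight gets longer. The Casimir element forces this walk to converge geometrically. The record of the walk is then a copy of the initial vector, and this copy does not depend on how the representation was presented.

The walk is a quantum analogue of Jacobi's method in a compact Lie algebra \cite{Wil}. Moves are rejected as in the quantum Metropolis algorithm \cite{TOV}, which relies on \cite{MW}. Jackson \cite{Jac} reaches highest weight orbits in a different way, by continuous measurement. Acting on a grid by rounded shears is an idea we take from \cite{Zal}, and preparing a state along a chain of overlapping states is one we take from \cite{AT}.

\subsection*{Organisation of the paper}
Section~\ref{sec:prelim} fixes the conventions. In section~\ref{sec:cool}, we define and analyse the walk. In section~\ref{sec:qft}, we apply it to $L^2(G)$: we first pretend that translations can be performed exactly, and then we replace $G$ by a grid. In section~\ref{sec:spin}, we obtain the Gelfand--Tsetlin basis from a product formula for certain norms. Appendix~\ref{sec:round} explains how to round a measure-preserving map to a reversible computation.

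\section{Preliminaries}\label{sec:prelim}

\subsection{Groups and weights}

Let $G$ be a compact connected Lie group of dimension $d$, with maximal torus $T$ of rank $r$ and with $N$ positive roots. A root $\alpha$ comes with a homomorphism $\phi_\alpha:\SU(2)\to G$ and an $\mathfrak{sl}_2$-triple $(e_\alpha,h_\alpha,f_\alpha)$ such that $e_\alpha^*=f_\alpha$. For a simple root $\alpha_i$ we write $\phi_i$, and we set $\dot s_i=\phi_i\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. Each $\phi_\alpha$ is chosen to be the conjugate of some $\phi_i$ by a product of at most $N$ elements $\dot s_j$. The product of the $\dot s_i$ along any reduced word for the longest Weyl group element $w_0$ is denoted by $\dot w_0$.

We fix a basis $\xi_1,\dots,\xi_r$ of the cocharacter lattice. We also fix a rational invariant inner product for which the short roots of each simple factor have $|\alpha|^2=2$. We assume that the roots, the coroots and the inner product are described in this basis by $d^{O(1)}$ bits. This holds for the classical groups; in general one adds the length of the description to $d$.

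Let $V_\lambda$ be the irreducible unitary representation of highest weight $\lambda$. We write $d_\lambda$ for its dimension, $v_\lambda$ for a unit highest weight vector, and $v_\lambda^-=\dot w_0v_\lambda$. Hermitian products are antilinear in the first variable.

\begin{dfn}
Let $M\ge2$. A representation has \emph{bandlimit} $M$ if $|\ip{\mu,\xi}|\le M$ for each of its weights $\mu$, whenever $\xi$ is a coroot or one of the $\xi_i$.
\end{dfn}

\begin{notation}
The symbol $\poly$ stands for a quantity bounded by a polynomial in $d$, $\log M$ and $\log\frac1\eps$. This polynomial never depends on $G$.
\end{notation}

\subsection{Circuits}

Circuits consist of one- and two-qubit gates, and they are constructed classically in time polynomial in their size. A circuit \emph{implements} a linear map $A$ \emph{up to $\eps$} if it sends $v\otimes\ket0$ within $\eps$ of $Av\otimes\ket0$, for every unit vector $v$ in the domain of $A$.

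Let $\pi$ be a unitary representation of $G$. A \emph{query} to $\pi$ is a gate $\pi(g)$ controlled by one qubit, where $g$ is a classically specified element of $T$ or of some $\phi_\alpha(\SU(2))$. Queries count in the size of a circuit.

All measurements are performed coherently: the outcome is written into fresh qubits. If $\pi$ has bandlimit $M$, the weight can be measured exactly by a circuit of size $\poly$. Indeed, it is enough to apply phase estimation to the operators $\pi(\xi_i(e^{2\pi\sqrt{-1}/2^q}))$, where $2^q>2M$.

We use fixed-point amplitude amplification in the following form.

\begin{prop}[{\cite[theorem 27]{GSLW}}]\label{prop:amp}
Let $\Psi,\Psi'$ be unit vectors and $U$ a unitary operator such that $\ip{\Psi',U\Psi}$ is real and larger than $a>0$. There is a circuit, depending only on $a$ and $\eps$, which sends $\Psi$ within $\eps$ of $\Psi'$. It consists of $O(a^{-1}\log\frac1\eps)$ one-qubit gates, uses of $U^{\pm1}$, and NOT gates controlled by the projectors onto $\Psi$ and $\Psi'$.
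\end{prop}

In this circuit, $U$ and the first projector are only applied to the plane spanned by $\Psi$ and $U^{-1}\Psi'$. The operator $U^{-1}$ and the second projector are only applied to the image of this plane under $U$.

\section{Cooling to a highest weight vector}\label{sec:cool}

\begin{thm}\label{thm:cool}
Given $G$, $M$ and $\eps$, there are a register $\mathcal K$ of $\poly$ qubits, isometries $E_\lambda:V_\lambda\to\mathcal K$ and a circuit of size $\poly$ with the following property. Let $\pi$ be any representation of bandlimit $M$ on $\mathcal H=\bigoplus_\lambda V_\lambda\otimes W_\lambda$. The circuit acts on $\mathcal H$ only through queries, and it implements up to $\eps$ the map
\[
v\otimes w\longmapsto\ket\lambda\otimes E_\lambda v\otimes(v_\lambda\otimes w)\qquad(v\in V_\lambda,\ w\in W_\lambda).
\]
\end{thm}

Note that neither the circuit nor the \emph{encodings} $E_\lambda$ depend on $\pi$.

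\subsection{Two inequalities}

Set $L=\lceil\log_2M\rceil+7$. For $1\le l\le L$, let $\theta_l=\pi/2^l$ and $g_l=\exp(\theta_l(e-f)/2)\in\SU(2)$. We write $x_+=\max(x,0)$.

\begin{lem}\label{lem:rankone}
There is an absolute constant $c>0$ with the following property. Let $v$ be a unit vector of weight $m$ in the irreducible representation of $\SU(2)$ of highest weight $j\le M$. For some $l\le L$, the outcome $Y$ of a measurement of $h$ on $g_lv$ satisfies
\[
\EE(Y^2-m^2)_+\ge c\,(j^2-m^2).
\]
\end{lem}

\begin{proof}
The element $\exp(\pi(e-f)/2)$ commutes with $g_l$ and reverses the weights. Hence we may assume that $m=j-2k\ge0$, and the case $k=0$ is trivial. Let $k\ge1$ and $x=e+f$. We have $\|ev\|^2=k(j-k+1)$ and $\|fv\|^2=(k+1)(j-k)$, so that
\[
\sigma^2:=\|xv\|^2=j+2k(j-k).
\]
It follows that $j\le\sigma^2\le j^2$, and that $q=\sigma^2/j$ satisfies $q\ge k$ and $q\ge3m/j$. Furthermore,
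\[
\|x^2v\|^2=\sigma^4+(k-1)(j-k+2)\|ev\|^2+(k+2)(j-k-1)\|fv\|^2\le3\sigma^4 .
\]

Since $\sin\theta_1=1$ and $\sin\theta_{l+1}\ge\frac12\sin\theta_l$, we can choose $\theta=\theta_l$, with $l\le L$, such that $\sin\theta=\kappa\sigma/j$ and $\frac1{32}\le\kappa\le\frac1{16}$. Set $\tau=\sigma\sin\theta=\kappa q$. The variable $Z=Y-m\cos\theta$ is distributed like the observable $\cos\theta\,(h-m)\pm\sin\theta\,x$ in the state $v$. Applying this operator once and twice to $v$ gives
\[
\EE Z=0,\qquad\EE Z^2=\tau^2,\qquad\EE Z^4\le4\tau^2+3\tau^4 .
\]
By H\"older's inequality,
\[
\EE Z_+=\tfrac12\EE|Z|\ge\frac{(\EE Z^2)^{3/2}}{2(\EE Z^4)^{1/2}}\ge\frac{\tau^2}{2\sqrt{4+3\tau^2}}.
\]
This is at least $0.22\,\tau^2$ if $\tau\le\frac12$, and at least $0.11\,\tau$ if $\tau\ge\frac12$. On the other hand $1+\cos\theta\ge1.99$, and therefore
\[
m(1-\cos\theta)=\frac{\kappa^2q\,m/j}{1+\cos\theta}\le\min(0.17\,\tau^2,\ 0.04\,\tau).
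\]
Subtracting, we get $\EE(Y-m)_+\ge0.05\min(\tau,\tau^2)\ge c_0k$ with $c_0=0.05/32^2$. Finally,
\[
\EE(Y^2-m^2)_+\ge2m\,c_0k+(c_0k)^2\ge c_0^2\,k(m+k)=\tfrac14c_0^2(j^2-m^2).\qedhere
\]
\end{proof}

\begin{notation}
Let $v\in V_\lambda$ be a unit vector of weight $\mu$ and let $\alpha$ be a root. Write $v=\sum_jv_j$, where $v_j$ lies in the isotypic component of highest weight $j$ for $\phi_\alpha(\SU(2))$. We set
\[
J_\alpha(v)=\frac{|\alpha|^2}4\sum_j\|v_j\|^2\left(j^2-\ip{\mu,\alpha^\vee}^2\right).
\]
\end{notation}

\begin{lem}\label{lem:casimir}
We have $|\lambda|^2-|\mu|^2\le2\sum_{\alpha>0}J_\alpha(v)$.
\end{lem}

\begin{proof}
Neither side depends on the choice of positive roots, so we may assume that $\mu$ is dominant. Let $\rho$ be the half-sum of the positive roots. Evaluating the Casimir element on $v$ gives
\[
\sum_{\alpha>0}|\alpha|^2\|e_\alpha v\|^2=|\lambda+\rho|^2-|\mu+\rho|^2\ge|\lambda|^2-|\mu|^2 .
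\]
With $m=\ip{\mu,\alpha^\vee}\ge0$, we have
\[
\|e_\alpha v_j\|^2=\tfrac14(j-m)(j+m+2)\|v_j\|^2\le\tfrac12(j^2-m^2)\|v_j\|^2,
\]
because $j=m$ or $j\ge2$. The lemma follows.
\end{proof}

\subsection{The walk}

\begin{dfn}\label{dfn:step}
Let $R$ be a positive integer. A \emph{cooling step} consists of the following operations.
\begin{enumerate}
\item Measure the weight $\mu$. Let $P_\mu$ be the projector onto this weight, and $P_>$ the projector onto the sum of the weights $\mu'$ with $|\mu'|>|\mu|$.
\item Choose a positive root $\alpha$ and $l\le L$ at random, each pair having probability at least $1/(2NL)$. Set $U=\pi(\phi_\alpha(g_l))$.
\item Add a qubit in the state $\ket0$, and set
\[
P=P_\mu\otimes\ket0\langle0|,\qquad Q=U^{-1}P_>U\otimes\ket+\langle+| .
\]
Measure $Q,P,Q,P,\dots$ and stop at the first positive answer. If it comes from $Q$, apply $U$. If the first $R$ answers are all negative, stop; the step has \emph{failed}.
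\end{enumerate}
\end{dfn}

A step is a circuit of size $R\cdot\poly$. Unless it fails, the next weight is equal to $\mu$ or is strictly longer.

\begin{lem}\label{lem:fail}
A cooling step fails with probability at most $2^{1-R}$.
\end{lem}

\begin{proof}
The space is an orthogonal sum of lines and planes which are stable under $P$ and $Q$, and it is enough to treat each of them. The initial vector lies in the image of $P$, and the additional qubit ensures that $\|QP\|^2\le\frac12$. On a line in the image of $P$ we have $Q=0$, so the second answer is positive. On a plane, the images of $P$ and $Q$ make an angle $\vartheta$ with $\cos^2\vartheta\le\frac12$, and so do their kernels. Hence each answer after the first is negative with conditional probability at most $\frac12$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:cool}]
If $G$ is a torus, it is enough to measure the weight. Otherwise, the circuit performs $S$ cooling steps and measures the weight once more. It makes this weight dominant by applying at most $N$ elements $\dot s_i$, and copies the result into an output register. All the other auxiliary qubits form $\mathcal K$.

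\emph{1. Convergence.} Start with a unit vector in $V_\lambda$. After $t$ steps, let $D_t=|\lambda|^2-|\mu|^2$, where $\mu$ is the next measured weight; if a step has failed, let $D_t=0$. For a weight $\mu$ with $m=\ip{\mu,\alpha^\vee}$ we have
\begin{equation}\label{eq:gain}
|\mu+k\alpha|^2-|\mu|^2=|\alpha|^2k(m+k)=\tfrac14|\alpha|^2\left((m+2k)^2-m^2\right).
\end{equation}
In particular $D_t$ is a non-negative integer. Lemma~\ref{lem:casimir} gives $D_0\le3NM^2$.

Let $v$ be the weight vector at the beginning of a step. No outcome increases $D_t$. If the first measurement of $Q$ is positive, the unnormalized result is $2^{-1/2}P_>Uv\otimes\ket+$. We apply lemma~\ref{lem:rankone} to each $v_j$ and use \eqref{eq:gain}. For fixed $\alpha$, the expected decreases of $D_t$ for $l=1,\dots,L$ then add up to at least $\frac c2J_\alpha(v)$. By lemma~\ref{lem:casimir},
\[
\EE D_{t+1}\le\left(1-\frac c{8NL}\right)\EE D_t .
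\]
Set $\eta=\eps^2/4$. For suitable $S=O(NL\log(NM/\eta))$ and $R=O(\log(S/\eta))$, with probability at least $1-\eta$ no step fails and $D_S=0$. The last weight is then conjugate to $\lambda$ under the Weyl group. In this case the output is $\lambda$, and the final vector is a multiple of $v_\lambda$.

\emph{2. The encodings.} Let $C_\lambda$ be the isometry defined by the circuit on $V_\lambda$. Let $\widetilde E_\lambda:V_\lambda\to\mathcal K$ be its component along $\ket\lambda\otimes v_\lambda$. We have shown that $1-\eta\le\widetilde E_\lambda^*\widetilde E_\lambda\le1$. Define
\[
E_\lambda=\widetilde E_\lambda(\widetilde E_\lambda^*\widetilde E_\lambda)^{-1/2}.
\]
Then $C_\lambda$ is within $\sqrt\eta+\eta\le\eps$ of $v\mapsto\ket\lambda\otimes E_\lambda v\otimes v_\lambda$. The circuit only touches $\mathcal H$ through queries, so it acts on $\mathcal H$ as the orthogonal sum of the maps $C_\lambda\otimes\mathrm{id}_{W_\lambda}$. The same error bound follows.
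\end{proof}

\begin{rmk}\label{rmk:conj}
Replace each gate by its complex conjugate, and keep the same queries. On the conjugate representation $\overline{V_\lambda}$, the new circuit implements $\overline v\mapsto\ket\lambda\otimes\overline{E_\lambda v}\otimes\overline{v_\lambda}$ up to $\eps$.
\end{rmk}

\section{The Fourier transform}\label{sec:qft}

\subsection{The construction with exact translations}\label{sec:exact}

For $v,w\in V_\lambda$, set $f_{v,w}(g)=\sqrt{d_\lambda}\,\ip{w,gv}$. Let $L^2_M$ be the span of these functions, for all $V_\lambda$ of bandlimit $M$. By the Peter--Weyl theorem, $v\otimes\overline w\mapsto f_{v,w}$ identifies $\bigoplus V_\lambda\otimes\overline{V_\lambda}$ isometrically with $L^2_M$. Right translations act on $v$ and left translations act on $\overline w$. We put
\[
\psi_\lambda(g)=\ip{v_\lambda^-,gv_\lambda},\qquad\Psi_\lambda=\sqrt{d_\lambda}\,\psi_\lambda .
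\]

Suppose that a register can hold an element of $L^2_M$, that we can translate it, and that we can prepare $\Psi_\lambda$. We apply theorem~\ref{thm:cool} to the right translations. Next we apply remark~\ref{rmk:conj} to the left translations, and erase the second copy of $\lambda$. Finally we translate on the left by $\dot w_0$. The result is
\[
f_{v,w}\longmapsto\ket\lambda\otimes E_\lambda v\otimes\overline{E_\lambda w}\otimes\Psi_\lambda .
\]
Undoing the preparation of $\Psi_\lambda$ leaves the Fourier transform. It remains to build such a register.

\subsection{Euler coordinates}

Let $\mathbb D$ be the open unit disk. For $z\in\mathbb D$, set
\[
\gamma(z)=\begin{pmatrix}z&-\sqrt{1-|z|^2}\\ \sqrt{1-|z|^2}&\overline z\end{pmatrix},\qquad\gamma_i=\phi_i\circ\gamma .
\]
Let $(i_1,\dots,i_N)$ be a reduced word for $w_0$. Set $\beta_j=s_{i_N}\cdots s_{i_{j+1}}\alpha_{i_j}$ and $n_j=\ip{\rho,\beta_j^\vee}$, so that $1\le n_j\le N$.

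\begin{prop}[{Soibelman, Lu; see \cite[section 2]{Lu}}]\label{prop:lu}
The map $(z,t)\mapsto\gamma_{i_1}(z_1)\cdots\gamma_{i_N}(z_N)\,t$ is a diffeomorphism from $\mathbb D^N\times T$ onto the open Bruhat cell of $G$, which has full measure. In these coordinates,
\begin{equation}\label{eq:psi}
\psi_\lambda=t^\lambda\prod_j(1-|z_j|^2)^{\ip{\lambda,\beta_j^\vee}/2},
\end{equation}
and the Haar probability measure is $dt\prod_j\frac{n_j}\pi(1-|z_j|^2)^{n_j-1}d^2z_j$.
\end{prop}

Up to rotations, Lu's coordinates are $z_j/\sqrt{1-|z_j|^2}$. In her notation, the measure on $G/T$ is $a_w(n)^{-4\rho}dn$.

We replace $z_j$ by $u_j=(1-|z_j|^2)^{n_j}$ and $\arg(z_j)/2\pi$, and we describe $t$ by $r$ angles, using the basis $(\xi_i)$. This gives a measure-preserving map $\Theta:(0,1]^d\to G$. The identity
\begin{equation}\label{eq:slide}
t\,\gamma_i(z)=\gamma_i(t^{\alpha_i}z)\,s_i(t)
\end{equation}
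shows that the map is still measure-preserving if $t$ is placed elsewhere in the product. We call all these maps \emph{charts}. A chart is thus specified by a reduced word and by the position of $t$.

\begin{lem}\label{lem:braid}
One can compute, in time $d^{O(1)}$, a reduced word $\mathbf i$ for $w_0$ and, for each $i$, sequences of at most $N^2$ braid moves which turn $\mathbf i$ into a word starting with $i$ and into a word ending with $i$.
\end{lem}

\begin{proof}
Let $x$ be a generic point of the real Cartan subalgebra. As $s$ decreases from $+\infty$ to $-\infty$, the line $x+s\rho^\vee$ crosses each root hyperplane once, in the order of increasing $\alpha(x)/\mathrm{ht}(\alpha)$. This defines a reduced word $\mathbf i(x)$. If $x$ is close to $-\omega_i^\vee$, the word starts with $i$. If $x$ is close to $-w_0\omega_i^\vee$, it ends with $i$.

Let $x$ move along a generic segment. The word changes only when the line meets a flat of codimension two, and then it changes by a braid move. There are at most $N^2$ such flats, and each of them is met at most once. Here generic means that the lines through the endpoints avoid the flats of codimension two, and that no line meets a flat of codimension three. This amounts to the non-vanishing of $d^{O(1)}$ explicit non-zero polynomials, of degree at most two, in the endpoints. Suitable rational endpoints are found one coordinate at a time.
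\end{proof}

\subsection{The construction on a grid}

\begin{dfn}
Let $X_\ell=(0,1]^d\cap2^{-\ell}\ZZ^d$. The \emph{sample} of a function $f$ on $G$ in a chart $\Theta$ is
\[
\mathsf S_\Theta f=2^{-\ell d/2}\sum_{x\in X_\ell}f(\Theta(x))\ket x .
\]
We write $\mathsf S$ when the word is $\mathbf i$ and $t$ is on the right. A function is \emph{moderate} if its supremum and its Lipschitz constant are at most $2^{\poly}$.
\end{dfn}

The space $L^2_M$ has dimension at most $2^\poly$, and unit vectors of the Lie algebra act on it with norm at most $2^\poly$. Hence its unit vectors are moderate. Every chart is H\"older continuous, with exponent $1/(2d)$ and constant $2^\poly$. For moderate $f$ this gives
\begin{equation}\label{eq:sample}
\left|\,\|\mathsf S_\Theta f\|^2-\|f\|^2\right|\le2^{\poly-\ell/(2d)} .
\end{equation}
From now on $\ell$ is a sufficiently large $\poly$. In particular $\mathsf S$ is as close as we need to an isometry on $L^2_M$.

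\begin{prop}\label{prop:model}
The following maps are implemented up to $\eps$ by circuits of size $\poly$.
\begin{enumerate}
\item $\ket\lambda\mapsto\ket\lambda\otimes\mathsf S\Psi_\lambda$, for $V_\lambda$ of bandlimit $M$.
\item $\mathsf Sf\mapsto\mathsf Sf'$ for $f\in L^2_M$, where $f'$ is the left or right translate of $f$ by a given element of $T$ or of $\phi_\alpha(\SU(2))$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:psi}, the function $\Psi_\lambda$ is the product of the phase $t^\lambda$ and of factors $\sqrt{(1+p_j)u_j^{p_j}}$, where $p_j=\ip{\lambda,\beta_j^\vee}/n_j$. The square of such a factor has the primitive $u_j^{1+p_j}$. Hence the method of \cite{GR} prepares it, which proves (1).

For (2), it is enough to treat $T$ and the simple roots. By lemma~\ref{lem:braid}, such a translation is a composition of $d^{O(1)}$ moves of the four types below. Each move is a measure-preserving bijection $\Phi$ of the cube, up to null sets, such that $\Theta'(\Phi(x))=g\,\Theta(x)\,g'$ for two charts $\Theta,\Theta'$ and two fixed elements $g,g'$.
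\begin{itemize}
\item[(a)] \emph{Move $t$ across one factor.} By \eqref{eq:slide}, this is an invertible integer linear map on the angles. It permutes $X_\ell$.
\item[(b)] \emph{Translate by an element of $T$}, the factor $t$ being at the corresponding end. We add a rounded constant to the angles of $t$.
\item[(c)] \emph{Perform a braid move}, the factor $t$ being at one end. Proposition~\ref{prop:lu} in rank two gives
\[
\gamma_i(z_1)\gamma_j(z_2)\cdots=\gamma_j(z'_1)\gamma_i(z'_2)\cdots
\]
for a diffeomorphism $z\mapsto z'$ of $\mathbb D^m$, with $m\le6$. No torus factor appears, because by \eqref{eq:psi} every $\psi_\lambda$ of the rank two group is positive on both products. The other coordinates are unchanged.
\item[(d)] \emph{Translate on the left by $\phi_{i_1}(k)$}, the factor $t$ being just after the first factor. Let $(p,q)$ be the first column of $k\gamma(z_1)$, and set $\omega=q/|q|$. Then $k\gamma(z_1)=\gamma(p/\omega)\,\mathrm{diag}(\omega,\overline\omega)$. We first multiply $t$ by a rounding of $\alpha_{i_1}^\vee(\omega)$, which permutes $X_\ell$. Then we apply $z_1\mapsto p/\omega$. Right translations are symmetric.
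\end{itemize}

The non-linear maps in (c) and (d) are handled by lemmas~\ref{lem:tame} and \ref{lem:round}. Let $\eta=2^{-\poly}$ be as small as we wish. For each move we obtain a reversible circuit which, for all but a fraction $2\eta$ of the points $x\in X_\ell$, sends $\ket x$ to $\ket{x'}$ with $|x'-\Phi(x)|\le2\eta$ and leaves no garbage. Since $f$ is moderate, this circuit sends $\mathsf S_\Theta f$ within $2^\poly\eta^{1/(2d)}$ of the sample of the translate in the chart $\Theta'$. These errors add up over the moves.
\end{proof}

In the rest of this section, the $E_\lambda$ are the encodings of theorem~\ref{thm:cool} for the error $\eps/10$.

\begin{thm}\label{thm:qft}
For every compact connected Lie group $G$, a circuit of size $\poly(\dim G,\log M,\log\frac1\eps)$ implements on $\mathsf SL^2_M$, up to $\eps$, the map
\[
\mathsf Sf_{v,w}\longmapsto\ket\lambda\otimes E_\lambda v\otimes\overline{E_\lambda w}\qquad(v,w\in V_\lambda).
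\]
\end{thm}

\begin{proof}
We run the circuit of section~\ref{sec:exact}, and we replace the queries and the preparation of $\Psi_\lambda$ by the circuits of proposition~\ref{prop:model}, with error $\eps/\poly$. The exact computation never leaves the tensor product of $L^2_M$ with the auxiliary registers, so the errors add up.
\end{proof}

\begin{cor}\label{cor:irreps}
Given $\lambda$, circuits of size $\poly$ perform the following tasks up to $\eps$:
\begin{enumerate}
\item prepare $E_\lambda v_\lambda$;
\item reflect $\mathcal K$ in the subspace $E_\lambda V_\lambda$;
\item send $E_\lambda v$ to $E_\lambda(gv)$, where $g\in G$ is given by its Euler coordinates.
\end{enumerate}
\end{cor}

\begin{proof}
Let $C$ be the circuit of theorem~\ref{thm:cool} for the right translations. We prepare $\mathsf S\Psi_\lambda$ at the beginning and erase it at the end. For (1), apply $C$. For (2), apply $C^{-1}$, reflect in the zero state of the auxiliary qubits, and apply $C$. For (3), apply $C^{-1}$, which produces $\mathsf Sf_{v,v_\lambda^-}$; then translate by the $N+1$ factors of $g$ and apply $C$.
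\end{proof}

\begin{rmk}
The Laplacian $\Delta$ of $G$ acts on $f_{v,w}$ by a scalar which is computable from $\lambda$. Hence theorem~\ref{thm:qft} implements $e^{\sqrt{-1}\,\tau\Delta}$ on $\mathsf SL^2_M$ with a number of gates which is also polynomial in $\log(2+|\tau|)$. The encodings do not appear in this statement.
\end{rmk}

\section{The orthogonal and spin groups}\label{sec:spin}

In this section $G=\Spin(n)$ with $n\ge3$, and $H=\Spin(n-1)$. The restriction of $V_\lambda$ to $H$ is multiplicity-free. Theorem~\ref{thm:cool} for $H$ therefore splits off a highest weight vector for $H$, and our task is to erase it.

\subsection{A semigroup of matrix coefficients}

Set $r=\lfloor n/2\rfloor$ and $s=\lfloor(n-1)/2\rfloor$. Let $e_1,\dots,e_r\in\CC^n$ be unit vectors of weights $\epsilon_1,\dots,\epsilon_r$. Let $e_*$ be a real unit vector orthogonal to $e_1,\dots,e_s$. We take for $H$ the stabilizer of $e_*$, and we write $\CC^{n-1}=e_*^\perp$. The maximal torus of $H$ lies in $T$. Each root subgroup of $H$ is a root subgroup of $G$, or lies diagonally in two commuting ones. Hence a query for $H$ costs at most two queries for $G$.

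We identify a pair $(\lambda,\mu)$ of highest weights of $G$ and $H$ with the sequence $\nu=(\lambda_1,\mu_1,\lambda_2,\mu_2,\dots)$ of length $n-1$. By the classical branching rule \cite{Zhe}, $V_\mu$ occurs in $V_\lambda$ if and only if
\begin{equation}\label{eq:inter}
\nu_1\ge\nu_2\ge\dots\ge\nu_{n-2}\ge\pm\nu_{n-1}
\end{equation}
and the entries are all in $\ZZ$ or all in $\frac12+\ZZ$. These sequences form a free commutative monoid $\Lambda$. Its \emph{generators} are $(\frac12,\dots,\frac12,\pm\frac12)$ and the sequences $(1,\dots,1,0,\dots,0)$ with at least one $1$ and at least two zeros. We write $k_j=\lambda_j-\mu_j$ for $j\le s$.

For $x\in\CC^{n-1}$, let $A_x\in\mathfrak{so}(n,\CC)$ send $e_*$ to $x$ and $y\in\CC^{n-1}$ to $-(x,y)e_*$, where $(\,,)$ is the bilinear form. Set $A_j=A_{e_j}$. The positive nilpotent subalgebras of $G$ and $H$ are related by $\mathfrak n=\mathfrak n_H\oplus\ip{A_1,\dots,A_s}$. Following Zhelobenko \cite{Zhe}, we associate with $v\in V_\lambda$ the polynomial
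\[
F_v(y)=\ip{v_\lambda,\exp(y_1A_1+\dots+y_sA_s)\,v}.
\]
If $v$ is a highest weight vector for $H$, of weight $\mu$, then $F_v$ is a multiple of $y^k$ by homogeneity. This multiple is not zero, since otherwise $\ip{v_\lambda,gv}$ would vanish for all $g\in\exp\mathfrak n$.

\begin{dfn}
For $\nu\in\Lambda$, let $v_\nu\in V_\lambda$ be the highest weight vector for $H$, of weight $\mu$, such that $F_{v_\nu}=y^k$. We set
\[
\psi_\nu(g)=\ip{v_\lambda^-,gv_\nu},\qquad I(\nu)=\int_G|\psi_\nu|^2=\frac{\|v_\nu\|^2}{d_\lambda},\qquad\Psi_\nu=\frac{\psi_\nu}{\sqrt{I(\nu)}} .
\]
\end{dfn}

For $k=0$ we recover $\psi_\lambda$ and $\Psi_\lambda$. In general,
\begin{equation}\label{eq:sup}
I(\nu)\le\|\psi_\nu\|_\infty^2\le d_\lambda I(\nu).
\end{equation}

\begin{lem}\label{lem:mult}
We have $\psi_\nu\psi_{\nu'}=\psi_{\nu+\nu'}$. Moreover, $\psi_\nu=\psi_\lambda\prod_j(\Delta_j'/\Delta_j)^{k_j}$, where $\Delta_j=\psi_{\epsilon_1+\dots+\epsilon_j}$ and
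\[
\Delta'_j(g)=\ip{\dot w_0(e_1\wedge\dots\wedge e_j),\ g(e_1\wedge\dots\wedge e_{j-1}\wedge e_*)}.
\]
\end{lem}

\begin{proof}
The projection of $v_\nu\otimes v_{\nu'}$ onto $V_{\lambda+\lambda'}\subset V_\lambda\otimes V_{\lambda'}$ is killed by $\mathfrak n_H$, and its polynomial is $y^{k+k'}$. Hence it is $v_{\nu+\nu'}$, which gives the first formula. The vector $e_1\wedge\dots\wedge e_{j-1}\wedge e_*$ is killed by $\mathfrak n_H$ and its polynomial is $y_j$. The second formula therefore follows from the first.
\end{proof}

\subsection{A product formula}

\begin{notation}
Set $x_p=\nu_p+\frac12(n-1-p)$. We also write $a_i=x_{2i-1}$ and $b_j=x_{2j}$. Thus $a=\lambda+\rho_G$ and $b=\mu+\rho_H$, and $k_j=a_j-b_j-\frac12$. Let $\kappa=\frac12$ if $n$ is odd and $\kappa=2$ if $n$ is even.
\end{notation}

The next formula may be known to experts. Its proof combines two classical tools: the raising operators of Nagel and Moshinsky (see \cite{Mol}) and the characteristic identity of \cite{BG}.

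\begin{prop}\label{prop:norm}
There is a constant $C_n>0$ such that, for all $\nu\in\Lambda$,
\[
I(\nu)=\frac{C_n\,\kappa^{-\sum_jk_j}\displaystyle\prod_{p<q,\ q-p\text{ odd}}\Gamma(x_p-x_q+\tfrac12)\,\Gamma(x_p+x_q+\tfrac12)}
{\displaystyle\prod_{p<q,\ q-p\text{ even}}\Gamma(x_p-x_q+1)\,\Gamma(x_p+x_q+1)\prod_{n-p\text{ even}}\Gamma(2x_p+1)} .
\]
\end{prop}

\begin{exa}
For $n=3$, this is a beta integral: $I(\lambda,\mu)=2^{\lambda-\mu}\frac{(\lambda-\mu)!\,(\lambda+\mu)!}{(2\lambda+1)!}$.
\end{exa}

\begin{proof}[Proof of proposition~\ref{prop:norm}]
We use induction on $\sum k_j$. If $k=0$, then $b_j=a_j-\frac12$ and the quotient of Gamma functions collapses to $\prod_{\alpha>0}\ip{a,\alpha^\vee}^{-1}$. This is proportional to $I(\nu)=1/d_\lambda$, by Weyl's formula.

Suppose that $k_j>0$. Set $\mu'=\mu+\epsilon_j$, $b'=b+\epsilon_j$ and $\nu'=(\lambda,\mu')\in\Lambda$. We compute $I(\nu')/I(\nu)$ in three steps.

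\emph{1. A highest weight vector.} Let $X_{lm}\in\mathfrak{gl}_s\subset\mathfrak{so}(n-1,\CC)$ be the matrix unit which sends $e_m$ to $e_l$. In $\CC^{n-1}\otimes V_\lambda$, consider
\[
w=\sum_{j>m_1>\dots>m_t\ge1}\frac{X_{jm_1}X_{m_1m_2}\cdots X_{m_{t-1}m_t}(e_{m_t}\otimes v_\nu)}{(b_j-b_{m_1})\cdots(b_j-b_{m_t})},
\]
where the term with $t=0$ is $e_j\otimes v_\nu$. This vector is killed by $X_{l,l+1}$. Indeed, for $l+1<j$ the chains which meet $\{l,l+1\}$ cancel in groups of three, because
\[
\frac1{b_j-b_{l+1}}-\frac1{b_j-b_l}+\frac{b_l-b_{l+1}}{(b_j-b_l)(b_j-b_{l+1})}=0,
\]
and the other chains give zero. For $l+1=j$ the chains cancel in pairs, and for $l\ge j$ every term gives zero. The remaining positive root vectors of $H$ span a $\mathfrak{gl}_s$-stable space which kills every $e_m\otimes v_\nu$. Hence $w$ is a highest weight vector of weight $\mu'$. It is orthogonal to the terms with $t\ge1$, so that
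\begin{equation}\label{eq:w}
\|w\|^2=\ip{e_j\otimes v_\nu,w}=\|v_\nu\|^2\prod_{m<j}\Big(1-\frac1{b_m-b_j}\Big).
\end{equation}

The map $\beta:x\otimes v\mapsto A_xv$ is $H$-equivariant, so $\beta(w)$ is a multiple of $v_{\nu'}$. The brackets $[A_l,A_m]$ lie in $\mathfrak n_H$ and commute with all the $A_i$. This gives $F_{A_mv_\nu}=\partial_my^k$. For $l>m$ and any $v$ we have $F_{X_{lm}v}=-y_m\partial_lF_v$, because $X_{lm}^*v_\lambda=0$. Summing over the chains, we find
\begin{equation}\label{eq:beta}
\beta(w)=k_j\prod_{m<j}\Big(1+\frac{k_m}{b_m-b_j}\Big)v_{\nu'}=\frac{\prod_{m\le j}(a_m-b_j-\frac12)}{\prod_{m<j}(b_m-b_j)}\,v_{\nu'} .
\end{equation}

\emph{2. The ratio $R=\|\beta(w)\|^2/\|w\|^2$.} Let $L_{pq}$ be the infinitesimal rotations in a real orthonormal basis containing $e_*$. We let the self-adjoint operator
\[
\Omega=\tfrac{n-2}2-\sum_{p<q}L_{pq}\otimes L_{pq}
\]
act on the space of highest weight vectors for $H$, of weight $\mu'$, in $\CC^n\otimes V_\lambda$. We decompose this space in two ways, and read off the values of $\Omega$ from the Casimir elements.

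First, each summand $V_{\lambda\pm\epsilon_i}$ of $\CC^n\otimes V_\lambda$ contributes at most one line, with eigenvalue $\pm a_i$. For odd $n$, the summand $V_\lambda$ contributes the eigenvalue $-\frac12$.

Second, $e_*\otimes V_\lambda$ contributes the line of $e_*\otimes v_{\nu'}$. Each subspace $\CC^{n-1}\otimes V_{\mu'\mp\epsilon_m}$ contributes at most one line, with diagonal entry $\pm b'_m-\frac12$. For even $n$, the subspace $\CC^{n-1}\otimes V_{\mu'}$ contributes the entry $0$. In the corresponding orthonormal basis, the off-diagonal entries of $\Omega$ lie in the first row and the first column. The component of $\Omega(x\otimes v)$ in $e_*\otimes V_\lambda$ is $e_*\otimes A_xv$. Hence $R$ is the squared modulus of the off-diagonal entry attached to $w$, whose diagonal entry is $b'_j-\frac12$.

Some of these lines may be absent. Each of the $n-1$ inequalities \eqref{eq:inter} which is an equality for $\nu'$ removes one eigenvalue and one diagonal entry, and these two numbers are equal. For instance, $\lambda_i=\mu'_{i-1}$ removes $a_i=b'_{i-1}-\frac12$, and $\lambda_i=\mu'_i$ removes $-a_i=-b'_i-\frac12$. If $\nu'_{n-2}=0$, then $-\frac12$ (for odd $n$) or $0$ (for even $n$) is removed twice from both lists.

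Set $P(z)=\prod_i(z^2-a_i^2)$. Divide $\det(z-\Omega)$ by the factors $z-\omega$, where $\omega$ runs through the diagonal entries other than the first. In all cases the quotient is
\[
\frac{(z+\frac12)\,P(z)}{\prod_m\left((z+\frac12)^2-b_m'^2\right)}\quad(n\text{ odd}),\qquad
\frac{P(z)}{z\prod_m\left((z+\frac12)^2-b_m'^2\right)}\quad(n\text{ even}).
\]
By the Schur complement formula, its residue at $b'_j-\frac12$ is $-R$. Therefore
\begin{equation}\label{eq:R}
R=\frac{\kappa\,|P(b_j+\frac12)|}{\chi\prod_{m\ne j}|(b_j+1)^2-b_m^2|},\qquad
\chi=\begin{cases}1&n\text{ odd},\\(2b_j+1)(2b_j+2)&n\text{ even}.\end{cases}
\end{equation}
There is one case in which the diagonal entry $b'_j-\frac12$ occurs twice: $n$ is odd, $j=r$ and $b'_r=0$. The two lines are then exchanged by an element of $G$ which normalizes $H$. The residue is $-2R$, and \eqref{eq:R} still holds.

\emph{3. Conclusion.} Combining \eqref{eq:w}, \eqref{eq:beta} and \eqref{eq:R}, we obtain
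\[
\frac{I(\nu')}{I(\nu)}=\frac\kappa\chi\cdot
\frac{\prod_{i>j}(b_j-a_i+\frac12)\prod_i(a_i+b_j+\frac12)\prod_{m<j}(b_m-b_j)}
{\prod_{i\le j}(a_i-b_j-\frac12)\prod_{m>j}(b_j-b_m+1)\prod_{m\ne j}(b_j+b_m+1)} .
\]
The product in the statement changes by the same factor when $b_j$ increases by one.
\end{proof}

In particular, if $\varpi$ is a generator and $\nu_1\le M$, then
\begin{equation}\label{eq:ratio}
2^{-\poly}\le I(\nu+\varpi)/I(\nu)\le2^\poly .
\end{equation}

\subsection{Preparing the matrix coefficients}

We now consider sequences with $\nu_1\le M$. Fix an integer $K=\poly$ such that $K\ge\log d_\lambda$ for all of them. A pair $(\nu,\nu+\delta)$ of such sequences is a \emph{short step} if $\delta$ is a generator, or if $\delta\in\Lambda$ and $\nu=t\delta$ for an integer $t\ge K$.

\begin{lem}\label{lem:short}
For a short step, the function $\varphi=\Psi_{\nu+\delta}/\Psi_\nu$ is moderate, and
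\[
\int_G|\varphi|^2|\Psi_{\nu+\delta}|^2=\frac{I(\nu)\,I(\nu+2\delta)}{I(\nu+\delta)^2}\le n^{O(1)} .
\]
\end{lem}

\begin{proof}
By lemma~\ref{lem:mult}, $\varphi=\psi_\delta\sqrt{I(\nu)/I(\nu+\delta)}$, and the equality follows. Since $\varphi\in L^2_{2M}$, it is moderate as soon as $\|\varphi\|_\infty\le2^\poly$.

\emph{Case $\nu=t\delta$.} The function $G(t)=\log I(t\delta)-2t\log\|\psi_\delta\|_\infty$ is convex and non-increasing, and it vanishes at $0$. By \eqref{eq:sup}, $G(t)\ge-K$. Hence $G(t)-G(t+1)\le K/t\le1$. This bounds both $\|\varphi\|^2_\infty$ and the integral by $e$.

\emph{Case of a generator.} The bound on $\|\varphi\|_\infty$ follows from \eqref{eq:sup} and \eqref{eq:ratio}. It remains to bound by $O(\log n)$ the second derivative, in the direction $\delta$, of the logarithm of the product in proposition~\ref{prop:norm}, at real points satisfying \eqref{eq:inter}. For $z>0$, the series for $(\log\Gamma)''$ gives
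\[
(\log\Gamma)''(z+\tfrac12)\le\frac1z,\qquad(\log\Gamma)''(z+1)\ge\frac1z-\frac1{z^2} .
\]
The factors $\Gamma(2x_p+1)$ give a negative contribution. The second derivative is therefore at most
\[
\sum_\pm\sum_{p<q}(\delta_p\pm\delta_q)^2\left(\frac{(-1)^{q-p+1}}{x_p\pm x_q}+\frac1{(x_p\pm x_q)^2}\right).
\]
We have $x_p-x_q\ge\frac12(q-p)$ and $x_p+x_q\ge\frac12(2n-2-p-q)$. There is an index $p_0$ such that $\delta_p$ is constant for $p\le p_0$ and for $p>p_0$. The terms with a minus sign vanish unless $p\le p_0<q$. Hence the terms with a squared denominator add up to $O(\log n)$.

For the other terms, fix $p$ and the sign. The sum over $q$ splits into at most two alternating sums with monotone terms, and each of these is bounded by its largest term. This gives $O(1/(p_0+1-p))$ for the minus sign and $O(1/(n-1-p))$ for the plus sign. The sum over $p$ is $O(\log n)$.
\end{proof}

\begin{prop}\label{prop:prepare}
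A circuit of size $\poly$ implements, up to $\eps$, the map $\ket\nu\mapsto\ket\nu\otimes\mathsf S\Psi_\nu$, for $\nu\in\Lambda$ with $\nu_1\le M$.
\end{prop}

\begin{proof}
\emph{1. A path.} Identify $\nu$ with its vector of coordinates on the generators. Set $c_i=\lfloor\nu/(2^iK)\rfloor$, coordinate by coordinate. Then $c_i=0$ for $i>\log_2(2M)$, and the coordinates of $c_i-2c_{i+1}$ are $0$ or $1$. We go from $Kc_{i+1}$ to $2Kc_{i+1}$ in $K$ short steps with $\delta=c_{i+1}$. We then reach $Kc_i$ by adding at most $Kn$ generators. At the end, at most $Kn$ generators lead from $Kc_0$ to $\nu$.

This path is computed from $\nu$. It has $\poly$ short steps, and it starts at the constant function $\Psi_0$. Hence it is enough to implement one short step $\mathsf S\Psi_\nu\mapsto\mathsf S\Psi_{\nu+\delta}$, with error $\eps/\poly$.

\emph{2. One step.} Add a qubit, and let $U$ be the multiplication by the unitary matrix
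\[
\frac1{\sqrt{1+|\varphi|^2}}\begin{pmatrix}\varphi&-1\\1&\overline\varphi\end{pmatrix}.
\]
By Jensen's inequality and lemma~\ref{lem:short},
\[
\big\langle\Psi_{\nu+\delta}\otimes\ket0,\ U(\Psi_\nu\otimes\ket0)\big\rangle=\int_G\frac{|\Psi_{\nu+\delta}|^2}{\sqrt{1+|\varphi|^2}}\ge n^{-O(1)} .
\]
Proposition~\ref{prop:amp} performs the step in $L^2(G)\otimes\CC^2$. The four vectors which span the two planes involved have moderate components. The overlap above is at most $1-2^{-\poly}$, since $\|\varphi\|_\infty\le2^\poly$ and $\int|\varphi|^2|\Psi_{\nu+\delta}|^2\ge1$. Hence all unit vectors of these planes have moderate components. It remains to implement $U$ and the two projectors on their samples.

\emph{3. The operator $U$.} We have to evaluate $\varphi$ on the grid. The constant $\log(I(\nu)/I(\nu+\delta))$ is given by proposition~\ref{prop:norm}. For a generator $\varpi$, the function $\psi_\varpi$ is computed from \eqref{eq:psi} and lemma~\ref{lem:mult}: the $\Delta'_j$ are determinants, and $|\Delta_j|\ge2^{-N\ell}$ on the grid.

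If $\varpi$ occurs in $\delta$, then \eqref{eq:sup} and \eqref{eq:ratio} give $\|\psi_{\delta-\varpi}\|_\infty\le2^\poly\|\psi_\delta\|_\infty$. Thus $|\varphi|\le2^\poly|\psi_\varpi|$ everywhere. At a given point, either one of these $\psi_\varpi$ is so small that $\varphi$ is negligible, or all their logarithms can be computed to $\poly$ bits. In both cases we obtain $\varphi$ to the required precision.

\emph{4. The projectors.} Up to a scalar, $\Psi_\nu$ is the only function with the following properties:
\begin{itemize}
\item under right translations, it has type $V_\lambda$ for $G$, type $V_\mu$ for $H$, and weight $\mu$ for the torus of $H$;
\item under left translations, it has weight $-w_0\lambda$.
\end{itemize}
These conditions are given by commuting projectors. By theorem~\ref{thm:cool} and proposition~\ref{prop:model}, we can test them on $\mathsf SL^2_{M'}$ and then undo the computation, at a cost polynomial in $\log M'$.

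The eigenvalue of the Laplacian on $V_\lambda$ is at least $\lambda_1^2$ in absolute value. Hence a moderate function is within $2^\poly/M'$ of $L^2_{M'}$, in $L^2$-norm. We choose first $M'=2^\poly$ and then $\ell=\poly$ large enough. By \eqref{eq:sample}, the samples of the functions in step 2 are then as close as we need to $\mathsf SL^2_{M'}$.
\end{proof}

\subsection{The transform in a Gelfand--Tsetlin basis}

A \emph{pattern} $\mathsf P$ for $\lambda$ is a sequence of highest weights for $\Spin(n-1),\dots,\Spin(2)$, each of which occurs in the previous one, the first occurring in $V_\lambda$. Embed $V_\mu$ in $V_\lambda$ by $v_\mu\mapsto v_\nu/\|v_\nu\|$. Composing these embeddings along $\mathsf P$ gives a unit vector $\xi_{\mathsf P}\in V_\lambda$. These vectors form an orthonormal Gelfand--Tsetlin basis. Any other such basis differs from it only by phases.

\begin{thm}\label{thm:spin}
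For $G=\Spin(n)$, circuits of size $\poly(n,\log M,\log\frac1\eps)$ implement the following maps up to $\eps$, where $V_\lambda$ has bandlimit $M$:
\begin{enumerate}
\item the Fourier transform $\mathsf Sf_{\xi_{\mathsf P},\xi_{\mathsf Q}}\mapsto\ket{\lambda,\mathsf P,\mathsf Q}$;
\item the representations $\ket{\lambda,\mathsf P}\mapsto\sum_{\mathsf Q}\ip{\xi_{\mathsf Q},g\,\xi_{\mathsf P}}\ket{\lambda,\mathsf Q}$, for $g$ given by its Euler coordinates.
\end{enumerate}
The weights $\lambda$ with integer entries give the same statements for $\SO(n)$.
\end{thm}

\begin{proof}
For each group of the chain, take the encodings of theorem~\ref{thm:cool} for the bandlimit $2M$ and the error $\eps/(20n)$. All other circuits are run with a much smaller error, of the form $\eps/\poly$. We claim that we can implement
\begin{equation}\label{eq:basis}
\ket\lambda\otimes E_\lambda\xi_{\mathsf P}\longmapsto\ket{\lambda,\mathsf P}.
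\end{equation}
Start with $\ket\lambda\otimes E_\lambda v$, where $v=\sum_\mu v^{(\mu)}$ and $v^{(\mu)}\in V_\mu$. Prepare $\mathsf S\Psi_\lambda$, keep a copy of $\lambda$, and run backwards the circuit of theorem~\ref{thm:cool} for the right translations by $G$. This gives $\ket\lambda\otimes\mathsf Sf_{v,v_\lambda^-}$. Now apply theorem~\ref{thm:cool} to the right translations by $H$. We obtain
\[
\sum_\mu\ket{\lambda,\mu}\otimes E_\mu v^{(\mu)}\otimes\mathsf S\Psi_{(\lambda,\mu)},
\]
and proposition~\ref{prop:prepare} erases the last factor. We repeat this down to the torus $\Spin(2)$, whose encodings are trivial. This proves the claim.

For (1), we use the circuit of theorem~\ref{thm:qft}. We then apply \eqref{eq:basis} to the first encoded factor, and the complex conjugate circuit to the second one. For (2), we conjugate the circuit of corollary~\ref{cor:irreps}(3) by \eqref{eq:basis}.
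\end{proof}

\subsection{Problems}

Three questions remain open.
\begin{enumerate}
\item Find an analogue of \eqref{eq:basis} for $\Sp(n)$, with a cost polynomial in $n$. The restriction to $\Sp(n-1)$ has multiplicities, so the method of this section does not apply.
\item Find the optimal size of the circuit in theorem~\ref{thm:cool}. We have made no attempt to reduce the exponents.
\item Extend the cooling walk to compact quantum groups, where no rotations are available.
\end{enumerate}

\appendix

\section{Rounding measure-preserving maps}\label{sec:round}

Let $\Phi$ be a measure-preserving diffeomorphism between open subsets of full measure of $(0,1)^m$, with $m\le12$.

\begin{dfn}
A point $x$ is \emph{$B$-good} if the following conditions hold:
\begin{itemize}
\item $\Phi$ and $\Phi^{-1}$ are defined on the balls of radius $1/B$ around $x$ and $\Phi(x)$ respectively;
\item on these balls, their first and second derivatives are bounded by $B$;
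\item on these balls, they can be evaluated to $q$ bits in time polynomial in $q$, $d$ and $\log B$.
\end{itemize}
The map $\Phi$ is \emph{tame} if, for every $\eta\in(0,\frac12)$, there is $B=(d/\eta)^{O(1)}$ such that the points which are not $B$-good have measure at most $\eta$.
\end{dfn}

\begin{lem}\label{lem:tame}
In the cube coordinates, the maps $z\mapsto z'$ and $z_1\mapsto p/\omega$ of the moves (c) and (d) are tame, with absolute implied constants.
\end{lem}

\begin{proof}
Let $\eta'=\eta/100$. Since $\Phi$ preserves the measure, outside a set of measure $\eta$ both $x$ and $\Phi(x)$ lie in $[2\eta',1-2\eta']^m$. On $[\eta',1-\eta']^m$ we have $1-|z_j|^2\ge\eta'$ and $|z_j|^2\ge\eta'/N$. The change between $z_j$ and its cube coordinates is explicit. In this region, its first two derivatives and those of its inverse are at most $(d/\eta)^{O(1)}$. Hence it is enough to consider the maps in the variables $z$. Note that their inverses are maps of the same type.

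In (d), the map is an explicit rational expression in $z_1$, $\overline z_1$, $\sqrt{1-|z_1|^2}$, $|q|$ and the entries of $k$. We have $|q|^2=1-|p/\omega|^2\ge\eta'$. The required bounds follow, uniformly in $k$, and they hold for $\omega$ as well.

In (c), the map belongs to a finite list, determined by the root systems of rank two. It is a semialgebraic diffeomorphism of a polydisk, defined over the real algebraic numbers. By the \L ojasiewicz inequality \cite[section 2.6]{BCR}, its first two derivatives are bounded by a constant times a fixed negative power of $\min_j(1-|z_j|^2)$. Each real coordinate of $z'$ is computed by bisection, using a fixed quantifier-free description of the region below its graph.
\end{proof}

\begin{lem}\label{lem:round}
Let $\Phi$ be tame, and let $\ell\ge C\log(d/\eta)$ for a sufficiently large constant $C$. There is a reversible circuit, of size polynomial in $\ell$ and $d$, with the following property. For all but a fraction $2\eta$ of the points $x\in(0,1]^m\cap2^{-\ell}\ZZ^m$, it sends $\ket{x,0}$ to $\ket{x',0}$, where $x'$ is a point of the same grid with $|x'-\Phi(x)|\le\eta$.
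\end{lem}

\begin{proof}
Cut the cube into boxes of side $\varsigma=2^{-\lceil\ell/2\rceil}$. Those which contain no $B$-good point have total measure at most $\eta$. Consider one of the other boxes, and let $c$ be its lowest corner.

The Jacobian matrix of $\Phi$ at $c$ has determinant $\pm1$. By taking finite differences and rescaling one row, we compute a rational matrix $A_c$ of determinant $\pm1$ within $B^{O(1)}\varsigma$ of it. Gaussian elimination with pivoting writes $A_c$ as a product of $O(1)$ signed permutation matrices and elementary shears, whose entries are at most $B^{O(1)}$. Here each block $\mathrm{diag}(a,a^{-1})$ is written as a product of four shears.

A shear $x_i\mapsto x_i+ax_j$ becomes a bijection of $2^{-\ell}\ZZ^m$ once $ax_j$ is rounded. In this way we get a bijection $\widetilde A_c$ of the lattice, which we can compute and invert. Let $\widetilde\Phi(c)$ be a rounding of $\Phi(c)$. For $x$ in the box, set
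\[
\sigma(x)=\widetilde\Phi(c)+\widetilde A_c(x-c).
\]
Taylor's formula gives $|\sigma(x)-\Phi(x)|\le B^{O(1)}2^{-\ell}$.

It follows that $\Phi^{-1}(\sigma(x))$ is within $B^{O(1)}2^{-\ell}$ of $x$. Unless $x$ is this close to the boundary of its box, we can recover $c$ from $\sigma(x)$, and then recover $x$ exactly. The excluded points form a fraction $B^{O(1)}2^{-\ell/2}\le\eta$ of the grid.

We have obtained maps $\sigma$ and $\tau$, computable in polynomial time, such that $\tau(\sigma(x))=x$ for all but a fraction $2\eta$ of the points. On the remaining points we stop the computations after the same time and return arbitrary values. The circuit is
\[
\ket{x,0}\longmapsto\ket{x,\sigma(x)}\longmapsto\ket{x\oplus\tau(\sigma(x)),\sigma(x)},
\]
followed by an exchange of the two registers.
\end{proof}

\end{document}
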